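# Drift-resistant entangling gates between clock and Zeeman qubits of different ion species

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mixed-species ion crystal usually contains a qubit whose frequency follows the magnetic field, and its drift limits Mølmer–Sørensen gates. We show that four identical gate pulses, interleaved with rotations about the gate axis, cancel frequency offsets and all other repeatable transverse errors to first order, for every spin and motional state. No extra entangling angle is needed, and four pulses are the minimum. We also prove that no Mølmer–Sørensen sequence is exactly immune to offsets, and construct a $\sigma_\phi\otimes\sigma_z$ gate that is, given an ideal echo pulse. For published $^{43}\mathrm{Ca}^+$–$^{88}\mathrm{Sr}^+$ parameters and finite-length rotations, the calculated infidelity due to a 1 kHz offset falls from at least $9.4\times10^{-3}$ to at most $1.7\times10^{-4}$ and $2.5\times10^{-8}$ for the two gates.

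---

Holding two ion species in one trap allows storage, cooling, readout and photon emission each to be assigned to the ion best suited to it. This division of labour underlies quantum logic spectroscopy [1] and trapped-ion network nodes [2,3]. Entangling gates between the species have been realised with both the light-shift (LS) and the Mølmer–Sørensen (MS) mechanism [4–9].

Schäfer et al. recently compared the two mechanisms in a $^{43}\mathrm{Ca}^+$–$^{88}\mathrm{Sr}^+$ crystal [10]. Their LS gate reached a Bell-state fidelity of 99.8(1)%, but cannot act on the calcium clock qubit. Their MS gate can, but slow drifts of the strontium Zeeman splitting limited it to 96(1)%. On a field-sensitive calcium qubit it reached 99.6(2)%, through a cancellation that holds only for some input states.

The sensitivity of MS gates to the qubit frequency [11] can be reduced by continuous or pulsed decoupling [12,13] or by optimised multi-tone drives [14]. The closest precedents for our work are two sequences that remove it at first order. Zhang et al. cancel a constant offset using three maximally entangling pulses and four times the gate duration [15]. Calderon-Vargas and Kestner cancel every static error that anticommutes with an Ising coupling, using ten identical pulses for a CNOT [16]. Other approaches change the coupling itself, using narrow optical transitions [17,18] or microwave-dressed gradients [19,20].

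In this paper we give a four-pulse sequence that covers the errors of both of these sequences in half the interaction time of the shorter one, and show that fewer pulses cannot do so. We then show that exact immunity is out of reach for MS gates, and obtain it by applying a different type of force to each species. Finally, we evaluate the errors for the parameters of Ref. [10]. All results are analytical; we report no experiment or simulation.

## Hamiltonians and errors

We set $\hbar=1$ and write $X_j,Y_j,Z_j$ for the Pauli operators of ion $j$, with $X_j$ along the spin phase of its MS force. Where the species matter, ion 1 holds the clock qubit and ion 2 the Zeeman qubit. Global phases are dropped.

In the Lamb–Dicke and rotating-wave approximations, a force detuned by $\delta_g>0$ from one mode gives

$$H_0(t)=F\,\big(ae^{i\delta_gt}+a^\dagger e^{-i\delta_gt}\big),\tag{1}$$

where $F=g_1X_1+g_2X_2$ for the MS gate. For any Hermitian spin operator $F$ the propagator is [5]

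$$U_0(t)=D\!\left[\frac{F}{\delta_g}\big(e^{-i\delta_gt}-1\big)\right]\exp\!\left[-i\frac{F^2}{\delta_g^2}\big(\delta_gt-\sin\delta_gt\big)\right],\tag{2}$$

with $D$ the displacement operator. Each closed MS loop therefore applies

$$P=e^{-i\theta X_1X_2},\tag{3}$$

with $\theta=4\pi g_1g_2/\delta_g^2$. A total angle of $\pi/4$ is maximally entangling.

By a *pulse* we mean any evolution $U_0(t)$, $0\le t\le\tau$, that commutes with $X_1$ and $X_2$ and ends in Eq. (3), acting trivially on the motion. It may involve several modes, several loops and any amplitude or phase modulation of the force.

We call an error *transverse* if it adds to the Hamiltonian a term $V=V_1+V_2$ with

$$V_j(t)=Y_jA_j(t)+Z_jB_j(t),\tag{4}$$

where $A_j$ and $B_j$ are real functions or Hermitian operators on the motion. It is *repeatable* if it is the same function of time in each pulse. A qubit frequency offset $\Delta_j$ has $B_j=\Delta_j/2$. A light shift, including one from the other species' beams, gives a $B_j$ that follows the pulse envelope. An imbalance of the red and blue tones gives an $A_j$ linear in $a$ and $a^\dagger$.

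Consider a sequence of total length $T$. Let $\tilde V(t)$ and $U_I(t)$ be the error and the propagator in the interaction picture of the ideal sequence, and let $G(t)=\int_0^t\tilde V\,dt'$. Integrating $\dot U_I=-i\tilde VU_I$ by parts gives

$$U_I(T)-1=-iG(T)U_I(T)+\int_0^T G\,\tilde V\,U_I\,dt .\tag{5}$$

The error cancels to first order when $G(T)=0$.

Let $\epsilon$ be the output infidelity for a pure input of the qubits, which may be entangled with a reference system. Taking that input maximally entangled with the reference gives the process infidelity. The projector orthogonal to the input spin state annihilates the unperturbed state, so $\epsilon\le\|U_I(T)-1\|^2$. If $G(T)=0$ and $\|V\|\le\lambda$, then

$$\sqrt\epsilon\le\|U_I(T)-1\|\le\lambda\int_0^T\|G(t)\|\,dt \tag{6}$$

for every input and every motional state.

## Phases

We repeat one pulse $N$ times and rotate both qubits about $X$ in between. If $\beta_k$ is the rotation accumulated before pulse $k=0,\dots,N-1$, the ideal evolution up to that point is

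$$Q_k=\exp\!\left[-ik\theta X_1X_2-\tfrac i2\beta_k(X_1+X_2)\right].$$

For now the rotations are perfect. The error generated within one pulse, $E_j=\int_0^\tau U_0^\dagger V_jU_0\,dt$, is a complicated operator on spins and motion. We need only that it anticommutes with $X_j$ and commutes with $X_{j'}$, where $j'$ is the other ion. Moving $Q_k^\dagger$ through it gives

$$G(T)=\sum_{j,k}Q_k^\dagger E_jQ_k=\sum_jE_j\sum_{k}e^{-iX_j(\beta_k+2k\theta X_{j'})}.\tag{7}$$

Every repeatable transverse error therefore cancels to first order if

$$\sum_{k=0}^{N-1}e^{i(\beta_k+2sk\theta)}=0\qquad\text{for both } s=\pm1 .\tag{8}$$

Ref. [16] solves a condition of this form with $\pi$ rotations only. There are two equations because the error on one ion precesses in a direction set by the state of the other.

A uniform advance $\beta_k=kb$, such as evenly spaced echoes provide, cannot satisfy both for an entangling gate. The two geometric sums vanish only if $e^{iN(b\pm2\theta)}=1$. Then $N\theta$ is a multiple of $\pi/2$, and $P^N$ is a product of single-qubit gates.

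Unequal rotations avoid this obstruction. For $N=4$ we choose

$$(\beta_0,\beta_1,\beta_2,\beta_3)=(0,\ \pi-2\theta,\ \pi+4\theta,\ 2\theta).\tag{9}$$

Since $\beta_3\equiv\beta_1+\beta_2 \pmod{2\pi}$, the sum in Eq. (8) factorises as

$$\big(1-e^{2i(s-1)\theta}\big)\big(1-e^{4i(s+1)\theta}\big)=0 .\tag{10}$$

For $s=+1$ the errors of neighbouring pulses cancel. For $s=-1$ those of alternate pulses cancel. This works for any $\theta$, and so for gates of any angle.

For $\theta=\pi/16$, and with $R(b)=e^{-ib(X_1+X_2)/2}$, the complete sequence is

$$R\!\left(\tfrac{15\pi}{8}\right)P\,R\!\left(-\tfrac{9\pi}{8}\right)P\,R\!\left(-\tfrac{13\pi}{8}\right)P\,R\!\left(\tfrac{7\pi}{8}\right)P=e^{-i\pi X_1X_2/4}.\tag{11}$$

We have used the freedom modulo $2\pi$ to make the rotation angles sum to zero. A constant fractional error in the carrier Rabi frequency, taken alone, then has no effect.

Four pulses are necessary, even if arbitrary single-qubit gates are allowed between them. To see this, suppose that $N\le3$ identical pulses cancel all repeatable transverse errors to first order. We show that the resulting gate does not entangle. We may assume $\sin2\theta\ne0$, as otherwise $P$ is already a product gate.

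Now $Q_{k+1}=L_kPQ_k$ with $L_k$ a product gate, and we require $\sum_kQ_k^\dagger EQ_k=0$ for every pulse error $E$. Errors concentrated at the start or end of the pulse give, in the limit, $E=Y_j$, $Z_j$, $P^\dagger Y_jP$ and $P^\dagger Z_jP$. By linearity the requirement holds for $E=Z_2$ and for $E=X_1Z_2$. This excludes $N=1$.

For $N=2$ or $3$, use the inner product $\langle A,B\rangle=\mathrm{tr}(AB)/4$ on Hermitian spin operators. Two or three unit vectors that sum to zero have pairwise inner product $-1/(N-1)$. Each intermediate gate $L$ thus obeys $\langle PEP^\dagger,L^\dagger EL\rangle=-1/(N-1)$. We have

$$PZ_2P^\dagger=Z_2\cos2\theta-X_1Y_2\sin2\theta,\qquad PX_1Z_2P^\dagger=X_1Z_2\cos2\theta-Y_2\sin2\theta .$$

A product gate does not mix one-qubit with two-qubit Pauli operators, so the sine terms drop out and

$$\begin{aligned}\cos2\theta\,\langle Z_2,L^\dagger Z_2L\rangle&=-\frac1{N-1},\\ \cos2\theta\,\langle Z_2,L^\dagger Z_2L\rangle\,\langle X_1,L^\dagger X_1L\rangle&=-\frac1{N-1}.\end{aligned}\tag{12}$$

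Dividing gives $\langle X_1,L^\dagger X_1L\rangle=1$, so $L$ commutes with $X_1$. By symmetry it also commutes with $X_2$.

The intermediate gates are therefore $X$ rotations, and taking $E=Z_2$ shows that the angles on ion 2 must satisfy Eq. (8). Two or three unit complex numbers with zero sum differ by $N$th roots of unity. Hence $e^{iN(\beta_1-\beta_0\pm2\theta)}=1$, so $N\theta$ is a multiple of $\pi/2$ and the gate does not entangle.

Table I compares the costs. For a single-mode pulse of fixed shape and peak force, the displacement scales as $\tau$ and the angle as $\tau^2$. If the uncorrected gate takes $t_0$, each pulse in Eq. (11) takes $t_0/2$.

| sequence | pulses | $\sum\lvert\theta\rvert$ | interaction time | first-order cancellation |
|---|---|---|---|---|
| uncorrected | 1 | $\pi/4$ | $t_0$ | none |
| Ref. [15] | 3 | $3\pi/4$ | $4t_0$ | constant offsets |
| Ref. [16] | 10 | $1.37\pi$ | $7.4t_0$ | repeatable transverse errors |
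| Eq. (11) | 4 | $\pi/4$ | $2t_0$ | repeatable transverse errors |

**Table I.** Resources for a maximally entangling gate, excluding single-qubit rotations. Each pulse of Ref. [16] has $\theta=\frac12\arccos[(\sqrt{13}-1)/4]$, and its time is obtained from the same scaling. The three pulses of Ref. [15] are not identical.

## Mixed-species implementations

The sequence above places no condition on the field sensitivities of the two qubits, and the species may be driven by separate lasers. When one qubit is a clock qubit and a single wavelength addresses both ions, more is possible. We treat the two cases in turn.

### Mixed-species MS gate

The rotations in Eq. (11) can be driven by a carrier tone in the gate beams, which keeps their axis tied to that of the force. They take a finite time, during which the offset still acts. We remove this contribution with CORPSE pulses [21].

A rotation by $0<b<2\pi$ is made from three $X$ rotations at Rabi frequency $\Omega_c$, with signed angles

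$$(-u,\ b+2u,\ -u),\qquad u=\pi-\tfrac b2-\arcsin\!\big(\tfrac12\sin\tfrac b2\big).\tag{13}$$

All signs are reversed for negative $b$. If $\beta(t)$ is the angle reached at time $t$, a constant offset contributes to $G$ in proportion to

$$\int e^{i[\beta(t)-b/2]}dt=\frac2{\Omega_c}\Big[2\sin\!\big(\tfrac b2+u\big)-\sin\tfrac b2\Big]=0 .\tag{14}$$

Thus $G(T)=0$ still holds. The four rotations in Eq. (11) have total areas of 7.77, 6.34, 6.98 and 6.28 rad, in time order.

We can now bound all higher orders. Let $\|V_j\|\le\lambda_j$ and $\lambda=\lambda_1+\lambda_2$. Let each rotation last at most $t_r$ and be subject to a constant offset. Write $p_k$ for the norm of the sum of the first $k$ exponentials in Eq. (7). From Eq. (9),

$$(p_0,\dots,p_4)=(0,\ 1,\ 2|\sin2\theta|,\ 1,\ 0).$$

At time $t$ into pulse $k$, the part of the pulse before $t$ has occurred $k+1$ times and the rest $k$ times. Therefore

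$$\|G\|\le\lambda\,[\,t\,p_{k+1}+(\tau-t)\,p_k\,].$$

At time $t$ into the following rotation, Eq. (14) gives

$$\|G\|\le\lambda\,[\,\tau p_{k+1}+\min(t,\,t_r-t)\,].$$

Inserting both in Eq. (6) yields

$$\epsilon\le\lambda^4\big[c\,\tau(\tau+t_r)+t_r^2\big]^2,\qquad c=2+2|\sin2\theta| ,\tag{15}$$

with $c\approx2.765$ for $\theta=\pi/16$. The infidelity is quartic in the offset, with a coefficient independent of the input and of the temperature.

No MS sequence can remove the offset to all orders. Consider any fixed sequence of finite length in which qubit 2 couples to the rest of the system only through terms $\sigma_{+,2}C(t)+\mathrm{h.c.}$ We allow carrier drives, any number of tones, and finitely many instantaneous single-qubit gates. All couplings have bounded, piecewise continuous amplitudes, and are either bounded operators or linear in the mode operators. Then a given pure product input becomes maximally entangled for at most finitely many values of $\Delta_2$. Local corrections after the gate cannot change this, even if $\Delta_2$ is known.

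It is enough to prove this for a pure motional state, because a mixture gives a pure two-qubit output only if all its components give that output. Let $\mathcal P(\Delta_2)$ be the final purity of qubit 2. The offset is a bounded perturbation, so its Dyson series converges for all $\Delta_2$ and $\mathcal P$ is real analytic. We determine its limit as $|\Delta_2|\to\infty$ within the model.

Between instantaneous gates, move to the frame rotating with $\Delta_2Z_2/2$ and expand the propagator in all remaining couplings. On a state with $n_0$ phonons, the $n$th term is bounded by $K^n\sqrt{(n+n_0)!/n_0!}\,/n!$ with $K$ independent of $\Delta_2$. These bounds are summable, so the limit may be taken term by term.

Each term is a sum of integrals of a fixed integrable function times $\exp(i\Delta_2\sum_l m_lt_l)$. Here $m_l=\pm1$ for a flip of qubit 2 and $m_l=0$ otherwise. By the Riemann–Lebesgue lemma, every integral containing a flip tends to zero. The propagator thus converges on Fock states, and by unitarity on all states, to a product of an operator on qubit 2 and an operator on everything else.

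By induction over the intervals, the state differs by a vanishing amount from a product in which only the factor for qubit 2 depends on $\Delta_2$. That factor lies in a two-dimensional space, so the convergence is uniform in it. Hence $\mathcal P\to1$. The solutions of $\mathcal P=1/2$ are then confined to a bounded interval and, by analyticity, are finite in number.

### Mixed-species hybrid gate

The last result shows that exact immunity needs a $\sigma_z$ coupling on the Zeeman qubit. Far-detuned Raman beams, on the other hand, give the clock qubit only a $\sigma_\phi$ force [22]. The two ions need not use the same basis, and one beam pair can supply both forces.

Let the static field point along $\mathbf e_z$. One beam travels along $\mathbf e_z$ with polarisation $\mathbf e_x$. The other travels along $\mathbf e_x$, and its linear polarisation is rocked at the clock frequency $\omega_0$:

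$$\mathbf e(t)=\mathbf e_y\cos\chi+\mathbf e_z\sin\chi,\qquad \chi=m\cos\omega_0t .\tag{16}$$

An electro-optic retarder followed by a quarter-wave plate produces this modulation. The beams differ in frequency by $\omega_z+\delta_g$, where $\omega_z$ is the mode frequency.

For $m=0$ this is the single-laser LS arrangement [6,9]. The modulation sidebands form the phase-insensitive MS geometry of Refs. [22,23], and polarisation modulation at a hyperfine frequency is familiar from vapour-cell clocks [24]. We are not aware of these elements having been combined into a gate.

For Raman detunings large compared with the hyperfine splitting, the light shift of an $S_{1/2}$ level has a scalar part proportional to $|\mathbf E|^2$ and a vector part proportional to $i(\mathbf E^*\times\mathbf E)\cdot\mathbf S$, where $\mathbf S$ is the electron spin [25]. Our two polarisations are real and orthogonal at all times. The scalar shift is therefore uniform, and neither beam alone gives a vector shift. The cross term on ion $j$ is

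$$w_j\sin\xi_j\,\big(S_{z,j}\cos\chi-S_{y,j}\sin\chi\big),\qquad \xi_j=\Delta\mathbf k\cdot\mathbf r_j-(\omega_z+\delta_g)t+\phi_0 .\tag{17}$$

Here $w_j$ is proportional to the product of the beam amplitudes, and $\phi_0$ is their optical phase difference.

In terms of Bessel functions, $\cos\chi=J_0(m)$ and $\sin\chi=2J_1(m)\cos\omega_0t$, plus higher harmonics. For strontium the splitting of 409 MHz is far from $\omega_0/2\pi=3.2$ GHz, so the rotating-wave approximation keeps only $S_z=Z_2/2$. For calcium the $S_y$ term is resonant, with a matrix element of magnitude $\mu$ between the clock states. The clock condition makes the two diagonal elements of $S_z$ equal to a common value $\bar s$, if the nuclear moment is neglected. We obtain

$$H=H_{\rm mot}+\tfrac12\Delta_2(t)Z_2+w_1\big[\mu J_1(m)X_1+\bar sJ_0(m)\big]\sin\xi_1+\tfrac12w_2J_0(m)Z_2\sin\xi_2 .\tag{18}$$

Every term commutes with $Z_2$. For an offset with any time dependence,

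$$U[\Delta_2]=\exp\!\Big[-\tfrac i2Z_2\!\int\!\Delta_2(t)\,dt\Big]\,U[0].\tag{19}$$

Field noise thus has exactly the effect it would have with the lasers off. Equation (19) needs no Lamb–Dicke expansion and holds for any motional Hamiltonian $H_{\rm mot}$, including spectator modes, anharmonicity and coupling to a heating bath.

To find the gate itself, we set the ion spacing so that the equilibrium phases $\xi_1$ and $\xi_2$ differ by a multiple of $\pi$. The carrier-like terms commute with the force, and we omit them as for a shaped LS pulse. To first order in the Lamb–Dicke factors $\eta_j$, Eq. (18) then reduces to Eq. (1) with

$$F=g_0+g_1X_1+g_2Z_2,$$
$$g_0=\tfrac12\eta_1w_1\bar sJ_0,\qquad g_1=\tfrac12\eta_1w_1\mu J_1,\qquad g_2=\pm\tfrac14\eta_2w_2J_0 .\tag{20}$$

The optical phase is common to all three terms and can be absorbed into $a$. By Eq. (2), a closed loop does not depend on it. The axis $X_1$ is fixed by the microwave phase of the modulator.

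We drive two loops, with a radio-frequency $\pi$ pulse on strontium between them, and reverse the sign of $m$ for the second loop. A constant offset cancels by Eq. (19). With $F_s=g_1X_1+g_2Z_2$, what remains is

$$X_2\,e^{-2\pi i(g_0-F_s)^2/\delta_g^2}\,e^{-2\pi i(g_0+F_s)^2/\delta_g^2}=X_2\,e^{-8\pi i g_1g_2X_1Z_2/\delta_g^2}.\tag{21}$$

For $g_1g_2=\delta_g^2/32$ this is a CNOT up to fixed single-qubit gates, for every value of $\Delta_2$ and $\phi_0$. The reversal of $F_s$ also provides Walsh modulation against mode-frequency errors [26].

With a finite echo pulse, the offset can only cause an error during that pulse. Using Eq. (13) with $b=\pi$ and applying Eq. (6) to the pulse alone gives

$$\epsilon\le(\lambda t_r)^4/16,\qquad\lambda=|\Delta_2|/2,\tag{22}$$

whatever the length of the loops.

The hybrid gate needs no more optical power than the MS gate. In the geometry of Ref. [10], with linear polarisations, the MS gate divides one beam into two equal tones. The other is shared between the species with amplitude factors $c_1^2+c_2^2=1$. Its couplings follow from Eq. (20) by replacing $J_1$ with $c_1/\sqrt2$ and $J_0$ with $c_2/\sqrt2$, and the product of these factors is at most $1/4$.

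In comparison, $J_0(1)J_1(1)=0.337$. At equal powers and on the same mode, the hybrid loops are therefore 14% shorter. Alternatively, $m$ can be chosen to make $|g_1|=|g_2|$ at any Raman detuning, since $J_1/J_0$ takes every positive value for $0<m<2.405$.

Equation (18) omits off-resonant ground-state transitions, the second-order Zeeman shift of the clock qubit, and corrections of relative size $4\times10^{-4}$, the ratio of $\omega_0$ to the Raman detuning. In addition, any ellipticity of the modulated beam drives the clock carrier and would have to be nulled. Imperfections that act only on calcium and the motion leave Eq. (19) intact.

## Calculated results

The MS gate of Ref. [10] uses two loops with Walsh modulation, $\delta_g=2\pi\times40$ kHz and $t_g=50\,\mu$s. Its couplings are equal, so $g_1=g_2=\delta_g/\sqrt{32}$. Typical offsets there are 1 kHz, and we take $\Delta_1=0$ and $\Delta_2=2\pi\times1$ kHz.

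To establish an improvement we need a lower bound on the error of that gate. By Eq. (2), its interaction-picture error is

$$\tilde V=\lambda Z_2\,D(2\alpha X_2)\,e^{-2i\Theta X_1X_2},$$

where $|\alpha|^2=(1-\cos\delta_gt)/16$ and $\Theta(t)$ rises from 0 to $\pi/4$.

Take the motion in its ground state and the qubits maximally entangled with a reference. Applying the traceless unitary $Z_2e^{-i\pi X_1X_2/4}$ to this input gives an orthogonal state, so the amplitude to reach that state bounds $\sqrt\epsilon$ from below. The zeroth- and second-order Dyson terms commute with $X_2$ and do not contribute to it. The remainder after second order has norm at most $(\lambda t_g)^3/6$. Hence

$$\sqrt\epsilon\ \ge\ \lambda\!\int_0^{t_g}\!e^{-2|\alpha|^2}\cos\!\big(2\Theta-\tfrac\pi4\big)dt-\frac{(\lambda t_g)^3}6\ \ge\ \frac{e^{-1/8}}{\sqrt2}\lambda t_g-\frac{(\lambda t_g)^3}6 .\tag{23}$$

The last step uses $\cos(2\Theta-\pi/4)\ge1/\sqrt2$ and Jensen's inequality. With $\lambda t_g=0.1571$, the process infidelity is at least $9.4\times10^{-3}$.

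For the new gates we keep the same forces. The Lamb–Dicke factors 0.090 and 0.124 of Ref. [10] imply carrier Rabi frequencies $2g_j/\eta_j$ of $2\pi\times157$ kHz and $2\pi\times114$ kHz per tone. Putting the power of both tones into one raises these by $\sqrt2$. We therefore take $\Omega_c=2\pi\times160$ kHz, for which $t_r<8\,\mu$s, and assume the same value for the echo pulse. Table II lists the resulting bounds from Eqs. (15), (22) and (23).

| gate | force on ($\mu$s) | rotations ($\mu$s) | relative heating error | error from 1 kHz offset |
|---|---|---|---|---|
| MS gate of Ref. [10] | 50 | 0 | 1 | $\ge9.4\times10^{-3}$ |
| Eq. (11), one loop per pulse | 71 | 27 | 0.71 | $\le1.7\times10^{-4}$ |
| Eq. (11), Walsh pair per pulse | 100 | 27 | 0.5 | $\le5.4\times10^{-4}$ |
| hybrid gate, Eq. (21) | 50 | 7 | 1 | $\le2.5\times10^{-8}$ |

**Table II.** Clock–Zeeman gates at equal force. The upper bounds hold for all inputs and motional states. The heating error is the leading-order term, proportional to $\int|\alpha|^2dt$ [5]. The second row has no Walsh protection against mode-frequency errors.

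The two four-pulse gates lower the drift error by factors of at least 55 and 17. They also reduce the heating error, while photon scattering grows with the longer illumination. The hybrid gate lowers the drift error by more than five orders of magnitude with no extra illumination. If its echo pulse runs at only 50 kHz, the bound is still $1.9\times10^{-6}$.

## Conclusion

We have given two ways to suppress the error that limited the clock–Zeeman gate of Ref. [10]. The first uses the existing MS beams and cancels qubit offsets, light shifts and tone imbalance together at first order. It needs the smallest possible number of identical pulses and no additional entangling angle. The second adds a polarisation modulator to the LS beams. It acts directly on the clock qubit, is independent of the optical phase, and commutes with the field noise, which gives it an exact immunity that no MS sequence has.

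Our bounds concern the drift contribution within the stated Hamiltonians and are not total gate errors. Scattering, heating, intensity noise and imperfect rotations remain. Whether either gate exceeds the 99.8% measured on field-sensitive qubits will have to be settled by experiment.
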